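\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathscr E}
\newcommand{\F}{\mathscr F}
\renewcommand{\H}{\mathscr H}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\kh}{\kappa_H}
\newcommand{\kg}{\kappa_G}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\Sigma}
\newcommand{\V}{\operatorname{Vol}}
\newcommand{\weakto}{\rightharpoonup}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\begin{document}

\title{A short proof of the existence of axisymmetric minimizers for the doubly-constrained Helfrich energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Choksi and Veneroni showed that the Canham-Helfrich functional attains its minimum among finite families of axisymmetric surfaces with prescribed total area and volume. We give a short, self-contained proof. A linear equation of Kenmotsu for the generating curve supplies the a priori bounds, and no analysis of the tangents at the axis of rotation is needed.
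\end{abstract}
\medskip

\noindent\textbf{Keywords:} Helfrich functional, surfaces of revolution, biomembranes, direct method.
\medskip

\noindent\textbf{AMS subject classification:} 49Q10, 49J45 (53A05).

\section{Introduction and main result}

The Canham-Helfrich energy of a closed surface $\S$ in $\R^3$ is
\begin{equation}\label{eq:helfrich}
 \H(\S)=\int_\S\left\{\frac{\kh}{2}(H-H_0)^2+\kg K\right\}dA.
\end{equation}
Here $H=k_1+k_2$ and $K=k_1k_2$, where $k_1,k_2$ are the principal curvatures. The rigidities $\kh,\kg$ and the spontaneous curvature $H_0$ are constants.

We give an elementary proof of the theorem of Choksi and Veneroni \cite{CV} that $\H$ has a minimizer among finite systems of surfaces of revolution of given total area and volume.
\medskip

The functional \eqref{eq:helfrich} goes back to Canham \cite{Canham} and Helfrich \cite{Helfrich}, who used it to describe the bending of lipid bilayers. The two constraints express that such a membrane hardly stretches and that osmosis fixes the volume inside it. Without symmetry, minimizers have been found among varifolds \cite{BLS} and among bubble trees of branched spheres \cite{MS}.

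In the axisymmetric case the difficulty lies on the axis, where the area element degenerates and a limit surface may pinch off. The proof in \cite{CV} determines the tangents of the generating curves at the axis, estimates the total variation of their derivatives, shows that a limit curve meets the axis only for a null set of parameters, and passes to the limit by means of measure-function pairs. The same scheme underlies the multiphase result of \cite{CMV} and, with the measure-function pairs removed, the existence proof of Metsch \cite{Metsch} for the Willmore energy.

The work closest to ours is that of Helmers \cite{Helmers,Kinks} on two-phase membranes. He bounds the length of a curve with endpoints on the axis by $\frac1{2\pi}\int|H|\,dA$, and he treats a limit curve through the components of the parameter set where it is off the axis. We use both ideas. To count these components, \cite[Section 2.2]{Helmers} first proves that each one is $C^1$ up to the axis and meets it at a right angle, and then applies the Gauss-Bonnet formula.

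Our observation is that none of this information at the axis is needed. The linear equation that Kenmotsu \cite{Kenmotsu} used to construct surfaces of revolution with prescribed mean curvature bounds, in a few lines, the length, the radius and the number of components, for spheres and tori alike. Once these are bounded, the part of a limit curve that lies on the axis can be discarded without being examined.

\subsection{The class of minimizers}

We work in the setting of \cite{CV}. By a curve we mean a continuous map $\g=(\g_1,\g_2):[0,1]\to\R^2$ of length $\ell\in(0,\infty)$. It generates the surface $\S$ parametrized by $(\g_1(t)\cos\theta,\g_1(t)\sin\theta,\g_2(t))$.

\begin{defi}
The class (G0) consists of the curves $\g\in C^1((0,1);\R^2)\cap W^{2,2}_{\rm loc}((0,1);\R^2)$ with
\[
 |\dot\g|\equiv\ell\ \text{ and }\ \g_1>0\ \text{ in }(0,1),\qquad \g_1(0)=\g_1(1)=0.
\]
\end{defi}

\begin{defi}
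The class (G1) consists of the curves $\g\in W^{2,2}((0,1);\R^2)$ with
\[
 |\dot\g|\equiv\ell\ \text{ and }\ \g_1>0\ \text{ in }[0,1],\qquad \g(0)=\g(1),\quad \dot\g(0)=\dot\g(1).
\]
\end{defi}

These curves generate spheres and tori, respectively, and may intersect themselves. The area element, area, volume and principal curvatures are defined by
\begin{gather}
 dA=2\pi\ell\g_1\,dt,\qquad |\S|=2\pi\ell\int_0^1\g_1\,dt,\qquad \V(\S)=\pi\int_0^1\g_1^2\dot\g_2\,dt,\label{eq:av}\\
 k_1=\frac{\dot\g_1\ddot\g_2-\dot\g_2\ddot\g_1}{\ell^3},\qquad k_2=\frac{\dot\g_2}{\ell\g_1},\label{eq:curv}
\end{gather}
and $\H(\S)$ is defined by inserting these expressions in \eqref{eq:helfrich}. Area, volume and energy are unchanged by vertical translations and, in (G1), by periodic shifts of the parameter.

Let $\A(A,V)$ be the set of all finite families $S=(\S_1,\dots,\S_m)$, with $m$ arbitrary, which are generated by pairwise disjoint curves in (G0)$\,\cup\,$(G1) and satisfy
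\[
 \sum_{j=1}^m|\S_j|=A,\qquad \sum_{j=1}^m\V(\S_j)=V.
\]
We set $\F(S):=\sum_{j=1}^m\H(\S_j)$.

\begin{theo}\label{th:main}
Suppose that $\kh>0$, $-2<\kg/\kh\le0$ and $H_0\in\R$, and that $A,V>0$ satisfy $V\le A^{3/2}/(6\sqrt\pi)$. Then the infimum of $\F$ over $\A(A,V)$ is finite and is attained.
\end{theo}

For $\kg<0$ this is \cite[Theorem 1]{CV}. The endpoint $\kg=0$, which is also allowed in the setting of \cite{Helmers}, requires no additional argument.

\subsection{Discussion}

\emph{On the Gaussian term.} Curvature can concentrate on the axis. For $0<\e<1$, take the part of the catenoid $x=\e\cosh(z/\e)$ where $x\le\sqrt\e$, and close each of its ends with the larger part of the unit sphere tangent to it along the boundary circle. As $\e\to0$, these surfaces tend to two touching unit spheres. The area of the neck tends to zero, but on the neck
\[
 \int k_2^2\,dA=-\int K\,dA=4\pi\sqrt{1-\e}\longrightarrow4\pi.
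\]
Thus $\int K\,dA$ is not continuous along this standard example, and the strong $L^2$ convergence of $k_2$ asserted in Section 3.3 of the preprint version of \cite{CV} can fail. For this reason we keep the two terms of \eqref{eq:helfrich} together. Up to a constant, their sum is a nonnegative convex function of $(k_1,k_2)$, so whatever concentrates on the axis can be dropped.

\subsection{Plan of the paper and structure of the proof}

In Section \ref{sec:prelim} we rewrite the energy as a sum of squares and derive the a priori bounds from Kenmotsu's equation. In Section \ref{sec:existence} we pass to the limit away from the axis, cut the limit curve into admissible pieces, and deduce Theorem \ref{th:main}. We use no result from the papers cited above. The only tools are the Arzel\`a-Ascoli theorem, weak compactness in $W^{2,2}$ of an interval together with its compact embedding in $C^1$, weak lower semicontinuity of the $L^2$-norm, and the convergence theorems of Lebesgue integration.

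\section{Preliminaries and geometrical inequalities}\label{sec:prelim}

Throughout this section, $\S$ is generated by a curve $\g$ in (G0) or (G1), and the parameters are as in Theorem \ref{th:main}.

\subsection{Positive definiteness of $\H$}

The convexity of the integrand in this range of parameters is well known (cf.\ \cite{CV,Helmers,BLS}). To make it explicit, set
\[
 a:=\frac{2\kh+\kg}{4}>0,\quad b:=-\frac{\kg}{4}\ge0,\quad h:=\frac{\kh H_0}{2a},\quad c:=\frac{\kh H_0^2}{2}-ah^2.
\]
Since $4K=H^2-(k_1-k_2)^2$, the integrand in \eqref{eq:helfrich} equals $q+c$, where
\[
 q:=a(H-h)^2+b(k_1-k_2)^2\ge0.
\]
Hence
\begin{equation}\label{eq:E}
 \H(\S)=\E(\S)+c|\S|,\qquad \E(\S):=\int_\S q\,dA\in[0,+\infty].
\end{equation}
From $H^2\le2(H-h)^2+2h^2$ we also get
\begin{equation}\label{eq:coerc}
 \int_\S H^2\,dA\le\frac2a\,\E(\S)+2h^2|\S|.
\end{equation}

\subsection{Surfaces of revolution}

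Identify $\R^2$ with $\mathbb C$, and define on $(0,1)$ the locally absolutely continuous functions
\[
 \tau:=\dot\g/\ell,\qquad w:=\g_1\tau.
\]
As $|\tau|=1$, we have $|w|=\g_1$, and $\bar\tau\dot\tau$ is purely imaginary. The two formulas in \eqref{eq:curv} therefore read
\[
 \dot\tau=i\ell k_1\tau,\qquad \dot\g_1=\ell\bar\tau+i\dot\g_2=\ell(\bar\tau+ik_2\g_1).
\]
Substituting them in $\dot w=\dot\g_1\tau+\g_1\dot\tau$ gives Kenmotsu's equation \cite{Kenmotsu}:
\begin{equation}\label{eq:kenmotsu}
 \dot w=\ell\,(1+iHw)\qquad\text{a.e.\ in }(0,1).
\end{equation}

\subsection{Bounds on the length, the radius and the energy}

In the next lemma, the bound on $\ell$ for curves in (G0) is due to Helmers \cite[Section 2.3]{Helmers}, who proved it differently. The last inequality is a non-sharp form of Willmore's inequality.

\begin{lemma}\label{lemma:bounds}
Assume that $\int_\S H^2\,dA<\infty$, and let $R:=\max\g_1$. Then
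\[
 \max\{\ell,R\}\le\frac1{2\pi}\left(|\S|\int_\S H^2\,dA\right)^{1/2}
 \qquad\text{and}\qquad \int_\S H^2\,dA\ge2\pi.
\]
\end{lemma}

\begin{proof}
By the Cauchy-Schwarz inequality,
\[
 M:=\ell\int_0^1|Hw|\,dt=\frac1{2\pi}\int_\S|H|\,dA\le\frac1{2\pi}\left(|\S|\int_\S H^2\,dA\right)^{1/2}.
\]
In particular $\dot w\in L^1(0,1)$ by \eqref{eq:kenmotsu}, so $w$ extends to an absolutely continuous function on $[0,1]$. We have $w(0)=w(1)$. In (G1) this is part of the definition, and in (G0) both values vanish because $|w|=\g_1$. Integrating \eqref{eq:kenmotsu} over $(0,1)$ gives $\ell=-i\ell\int_0^1Hw\,dt$, whence $\ell\le M$.

Next, $\operatorname{Im}w=\g_1\dot\g_2/\ell$ vanishes at some $t_0\in[0,1]$: take $t_0=0$ in (G0), and apply Rolle's theorem to $\g_2$ in (G1). Let $t_1$ be a maximum point of $\g_1$. Then $\dot\g_1(t_1)=0$, because $t_1$ is interior in (G0), and $\g$ extends to a periodic $C^1$ curve in (G1). Hence $|\operatorname{Im}w(t_1)|=R$, and the imaginary part of \eqref{eq:kenmotsu} yields
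\[
 R=|\operatorname{Im}w(t_1)-\operatorname{Im}w(t_0)|\le\ell\int_0^1|Hw|\,dt=M.
\]
This proves the first inequality. The second follows from
\[
 0<|\S|\le2\pi\ell R\le2\pi M^2\le\frac{|\S|}{2\pi}\int_\S H^2\,dA.\qedhere
\]
\end{proof}

By Lemma \ref{lemma:bounds} and \eqref{eq:coerc}, every surface generated by a curve in (G0) or (G1) satisfies
\begin{equation}\label{eq:count}
 \frac1a\,\E(\S)+h^2|\S|\ge\pi.
\end{equation}
Bounds on the total area and the total energy of a family thus bound the number of its members.

\section{Existence of a minimizer}\label{sec:existence}

\subsection{Compactness and lower semicontinuity}

\begin{prop}\label{prop:limit}
Let $\S^n$ be generated by curves $\g^n$ in \textup{(G0)}$\,\cup\,$\textup{(G1)}, with $|\S^n|$ and $\E(\S^n)$ bounded. Then there is a finite, possibly empty, family of surfaces $\S_j$ generated by curves in \textup{(G0)}$\,\cup\,$\textup{(G1)} such that, along a subsequence,
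\begin{equation}\label{eq:limit}
\begin{gathered}
 \sum_j|\S_j|=\lim_{n\to\infty}|\S^n|,\qquad \sum_j\V(\S_j)=\lim_{n\to\infty}\V(\S^n),\\
 \sum_j\E(\S_j)\le\liminf_{n\to\infty}\E(\S^n).
\end{gathered}
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step I.} \emph{The limit curve.} After a shift of the parameter in (G1) and a vertical translation, we may assume that
\begin{equation}\label{eq:normal}
 \g^n_1(0)=\g^n_1(1)=\min\g^n_1,\qquad \g^n_2(0)=0.
\end{equation}
By \eqref{eq:coerc} the integrals $\int_{\S^n}(H^n)^2\,dA$ are bounded. By Lemma \ref{lemma:bounds}, so are $\max\g_1^n$ and the lengths $\ell_n=|\dot\g^n|$. The Arzel\`a-Ascoli theorem gives a subsequence along which $\ell_n\to L$ and $\g^n\to\g$ uniformly on $[0,1]$.

If $L=0$, then $|\S^n|$ and $\V(\S^n)$ tend to zero by \eqref{eq:av}, and the empty family satisfies \eqref{eq:limit}. From now on let $L>0$, and set
\[
 U:=\{t\in[0,1]:\g_1(t)>0\}.
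\]

\medskip\noindent
\textbf{Step II.} \emph{Convergence away from the axis.} Let $J\subset U$ be a compact interval. There is $\delta>0$ such that $\g_1^n\ge\delta$ on $J$ for large $n$. For these $n$,
\[
 |k_2^n|\le\frac1\delta\ \text{ on }J,\qquad \int_J(H^n)^2\,dt\le\frac1{2\pi\ell_n\delta}\int_{\S^n}(H^n)^2\,dA,
\]
so $|\ddot\g^n|=\ell_n^2|H^n-k_2^n|$ is bounded in $L^2(J)$. Since the limit is already identified, $\g^n\to\g$ weakly in $W^{2,2}(J)$ and strongly in $C^1(J)$, with no further extraction. Consequently $\g$ is $C^1$ and locally $W^{2,2}$ in $U$, and $|\dot\g|\equiv L$ there. Define $k_1,k_2,H,q$ on $U$ by \eqref{eq:curv}, with $L$ in place of $\ell$. Those formulas show that
\[
 k_2^n\to k_2\ \text{ uniformly on }J,\qquad k_1^n\weakto k_1\ \text{ weakly in }L^2(J).
\]

For $\e>0$, the compact set $U_\e:=\{\g_1\ge\e\}$ is covered by finitely many such intervals. Hence, weakly in $L^2(U_\e)$,
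\begin{align*}
 \sqrt{\ell_n\g_1^n}\,(H^n-h)&\weakto\sqrt{L\g_1}\,(H-h),\\
 \sqrt{\ell_n\g_1^n}\,(k_1^n-k_2^n)&\weakto\sqrt{L\g_1}\,(k_1-k_2).
\end{align*}
Weak lower semicontinuity of the norm, together with $a,b\ge0$, gives
\[
 2\pi L\int_{U_\e}q\,\g_1\,dt\le\liminf_{n\to\infty}2\pi\ell_n\int_{U_\e}q^n\g_1^n\,dt\le\liminf_{n\to\infty}\E(\S^n).
\]
Letting $\e\to0$, we obtain by monotone convergence
\begin{equation}\label{eq:lsc}
 2\pi L\int_Uq\,\g_1\,dt\le\liminf_{n\to\infty}\E(\S^n).
\end{equation}

The functions $\ell_n\g_1^n$ and $(\g_1^n)^2\dot\g_2^n$ are uniformly bounded. They converge pointwise to $L\g_1$ and $\g_1^2\dot\g_2$ in $U$, and to zero in $(0,1)\setminus U$. By dominated convergence,
\begin{equation}\label{eq:constr}
 |\S^n|\to2\pi L\int_U\g_1\,dt,\qquad \V(\S^n)\to\pi\int_U\g_1^2\dot\g_2\,dt.
\end{equation}

\medskip\noindent
\textbf{Step III.} \emph{Cutting at the axis.} By \eqref{eq:normal}, $\g_1(0)=\g_1(1)=\min\g_1$. If this value is positive, then $U=[0,1]$ and $\g^n$ is in (G1) for large $n$. Step II with $J=[0,1]$ shows that $\g$ is in (G1). By \eqref{eq:lsc} and \eqref{eq:constr}, the single surface it generates satisfies \eqref{eq:limit}.

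Otherwise $U$ is an open subset of $(0,1)$. It is the disjoint union of at most countably many intervals $(\alpha_j,\beta_j)$, and $\g_1$ vanishes at their endpoints. By Step II, each curve
\[
 t\mapsto\g\big(\alpha_j+t(\beta_j-\alpha_j)\big),\qquad t\in[0,1],
\]
belongs to (G0), with length $(\beta_j-\alpha_j)L$. Let $\S_j$ be the surface it generates. By an affine change of variable, $\E(\S_j)$, $|\S_j|$ and $\V(\S_j)$ are the contributions of $(\alpha_j,\beta_j)$ to the three integrals over $U$ in \eqref{eq:lsc} and \eqref{eq:constr}. Summing over $j$ gives \eqref{eq:limit}. In particular, $\sum_j\E(\S_j)$ and $\sum_j|\S_j|$ are finite, so the family is finite by \eqref{eq:count}.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

We first exhibit a competitor of finite energy. For $0<r\le\sqrt{A/(4\pi)}$, close a cylinder of radius $r$ and height $(A-4\pi r^2)/(2\pi r)$ with two hemispheres. The generating curve, run upwards at constant speed, is in (G0), and the principal curvatures are bounded. The area is $A$ and the volume is $\frac12Ar-\frac23\pi r^3$. This volume tends to $0$ as $r\to0$ and equals $A^{3/2}/(6\sqrt\pi)$ at $r=\sqrt{A/(4\pi)}$, so it equals $V$ for some $r$.

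By \eqref{eq:E}, on $\A(A,V)$ we have $\F(S)=\sum_j\E(\S_j)+cA\ge cA$. Thus $\inf\F$ is finite. Let $S^n=(\S_1^n,\dots,\S^n_{m(n)})$ be a minimizing sequence of families of finite energy. The sums $\sum_j\E(\S_j^n)$ are bounded, so $m(n)$ is bounded by \eqref{eq:count}, and we may assume that $m(n)\equiv m$.

Apply Proposition \ref{prop:limit} to the $m$ sequences $(\S^n_j)_n$ in turn, passing each time to a further subsequence; this preserves the relations \eqref{eq:limit} already obtained. Collect the resulting surfaces in one finite family $S$. It has total area $A$, so it is not empty, and it has total volume $V$. Moreover,
\[
 \F(S)\le\sum_{j=1}^m\liminf_{n\to\infty}\E(\S_j^n)+cA\le\lim_{n\to\infty}\F(S^n)=\inf_{\A(A,V)}\F.
\]
The generating curves of $S$ are bounded and finite in number, so vertical translations make them pairwise disjoint without changing area, volume or energy. The translated family belongs to $\A(A,V)$ and is a minimizer.\qed

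\end{document}
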